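\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand*{\prob}[1]{\mathbb{P}\left\{ #1 \right\}}
\newcommand*{\av}[1]{\langle #1 \rangle}
\newcommand*{\Var}{\operatorname{Var}}
\newcommand*{\Val}{\operatorname{val}}

\begin{document}

\title[A short proof of the local CLT for expander walks]{A short proof of the local central limit theorem for random walks on expander graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiclana and Peres proved a local central limit theorem, with error $O(1/t)$, for the sum of $t$ binary labels read along a random walk on an expander graph. Their argument combines an inequality from Mann's thesis with a combinatorial decomposition of the walk. We give a short self-contained proof that uses only elementary bounds on matrix norms and Fourier inversion. It treats all frequencies and all labellings at once, and the resulting constant does not depend on the degree of the graph.
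\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $0\leq\lambda<1$. A finite connected regular graph $G=(V,E)$ is called a \textit{$\lambda$-expander} if every eigenvalue of its transition matrix, apart from the simple eigenvalue $1$, lies in $[-\lambda,\lambda]$. A random walk on such a graph is a common substitute for a sequence of independent uniform vertices. One way to compare the two is to fix a \textit{labelling} $\Val\colon V\longrightarrow\{0,1\}$ and to study the sum of the labels seen by the walk. The labelling is \textit{balanced} if exactly half of the vertices have label $1$. The distribution of this sum has been investigated by Guruswami and Kumar \cite{GK}, Cohen, Peri, and Ta-Shma \cite{CPT}, Golowich and Vadhan \cite{GV}, and Golowich \cite{Gol}. Chiclana and Peres \cite{CP} showed that it obeys a local central limit theorem whose error is independent of the number of vertices. The purpose of this note is to give a simpler proof of their theorem.

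We denote by $\phi$ the standard normal density. The proof gives the theorem in the following stronger form.

\begin{theorem}\label{theo:main}
Let $(X_j)$ be the simple random walk on a regular $\lambda$-expander $G=(V,E)$, started from a uniformly chosen vertex. Suppose that $\Val\colon V\longrightarrow\{0,1\}$ equals $1$ on a fraction $\alpha\in(0,1)$ of the vertices, and put $Z_t=\sum_{j=0}^{t-1}\Val(X_j)$. Then $\sigma^2=\lim_{t\to\infty}\Var(Z_t)/t$ exists and is positive, and
\[
\left|\prob{Z_t=k}-\frac{1}{\sigma\sqrt t}\,\phi\left(\frac{k-\alpha t}{\sigma\sqrt t}\right)\right|
\leq \frac{66}{\alpha(1-\alpha)(1-\lambda)^{6}}\,\frac1t
\quad\forall\,k\in\mathbb Z\quad\forall\,t\in\mathbb N.
\]
\end{theorem}

\begin{remark}
The case $\alpha=1/2$ is the main result of \cite{CP} (Theorem 1.1 there), with the constant $264(1-\lambda)^{-6}$. The constant obtained in \cite{CP} for graphs of degree $d$ is $2\cdot10^{13}d^9(1-\lambda)^{-10}$. The case of general $\alpha$ contains their extension to unbalanced labellings (Theorem 8.2 there).
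\end{remark}

The characteristic function of $Z_t-\alpha t$ at $\theta$ is computed from the $t$-th power of a matrix $L=L(\theta)$. We prove two facts about this matrix, both valid for every $\theta\in[-\pi,\pi]$. First, $L^2$ has norm at most $e^{-2c\theta^2}$, for an explicit $c>0$. Second, $e^{-\sigma^2\theta^2/2}$ is an approximate eigenvalue of $L$: a vector given by a geometric series satisfies the eigenvalue equation up to an error $O(|\theta|^3)$. A telescoping sum and one integration then finish the proof.

Section \ref{sec:previous work} compares this argument with earlier ones and records the sources of its ingredients. Section \ref{sec:preliminaries} fixes notation. The two facts above are proved and combined in Section \ref{sec:chf}, and Theorem \ref{theo:main} is deduced in Section \ref{sec:main}.

\section{Previous work}\label{sec:previous work}

The proof of Chiclana and Peres \cite{CP} divides the frequencies at a small threshold $\theta_0$. For $|\theta|\leq\theta_0$ they quote inequality (3.33) in Mann's thesis \cite{Mann}, which has the same shape as Proposition \ref{prop:chf} below. Estimates of this kind are usually obtained by the spectral method of Nagaev \cite{Nag57,Nag61}, in which perturbation theory controls the leading eigenvalue of $L$ and its spectral projection near $\theta=0$. See Herv\'e and P\`ene \cite{HP} for the general method, and Kloeckner \cite{Klo} for a version with explicit constants.

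For $|\theta|>\theta_0$ the argument in \cite{CP} is combinatorial. Several applications of the expander mixing lemma produce many vertices that have neighbors of both labels. Each time the walk leaves such a vertex and returns immediately, it adds an independent Bernoulli variable to $Z_t$. These returns are counted with Gillman's Chernoff bound \cite{Gil} and a binomial tail bound, and the same decomposition supplies a lower bound for $\sigma$. An immediate return has probability $1/d$, so the estimates depend on the degree.

Golowich and Vadhan \cite{GV} implicitly proved the bound $|\mathbb E(e^{i\theta Z_t})|\leq e^{-\alpha(1-\alpha)t\theta^2/20}$ on $[-\pi,\pi]$ when $\lambda\leq1/100$; it is stated in \cite[\S2.2]{Gol}. For such $\lambda$ this bound could replace the combinatorial part of \cite{CP} and remove the dependence on the degree, but an inequality like Mann's would still be needed near $\theta=0$.

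The ideas that we use have well-known antecedents. The idea of estimating two steps of the chain at a time goes back to Nagaev \cite[Lemma 1.5]{Nag61}. Merlev\`ede, Peligrad, and Peligrad \cite[Lemma 8]{MPP} carry it out in the supremum norm, under pointwise bounds on the transition kernel that sparse graphs do not satisfy. Lemma \ref{lem:decay} is an $L^2$ analogue. It rests on the decomposition of an expander due to Rozenman and Vadhan \cite{RV}, expanded as in the analysis of the zig-zag product in \cite[Chapter 4]{Vad}. The vector in Lemma \ref{lem:eigenvector} comes from the classical Schur complement reduction of an eigenvalue problem, with the unknown eigenvalue replaced by $1$. Kontoyiannis and Meyn \cite{KM} use similar series to represent exact eigenfunctions, and the first-order term of our vector is the Poisson equation corrector of Gordin and Lif\v{s}ic \cite{GL}.

The point of this note is that, once the powers of $L$ are bounded on all of $[-\pi,\pi]$, an approximate eigenvector is enough. No perturbation theory, division of the frequencies, or concentration inequality is required, and none of the results mentioned in this section is assumed below.

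\section{Preliminaries}\label{sec:preliminaries}

For $u\colon V\longrightarrow\mathbb C$, let $\av{u}=|V|^{-1}\sum_{x\in V}u(x)$ and $\|u\|=\av{|u|^2}^{1/2}$. Functions are multiplied pointwise, so the Cauchy--Schwarz inequality reads $|\av{u_1u_2}|\leq\|u_1\|\|u_2\|$. Numbers are identified with constant functions, and matrices carry the operator norm induced by $\|\cdot\|$. In the setting of Theorem \ref{theo:main}, put
\[
\gamma=1-\lambda,\qquad v=\alpha(1-\alpha),\qquad f=\Val-\alpha .
\]
Then $\av{f}=0$, $|f|\leq1$, and $\|f\|^2=v\leq1/4$.

Let $P$ be the transition matrix of the walk, let $J$ be the orthogonal projection $Ju=\av{u}$, and define
\[
Q=P-J,\qquad R=\sum_{j\geq1}Q^j=(I-Q)^{-1}Q .
\]
The matrix $Q$ is real and symmetric, $Q1=0$, and $\av{Qu}=0$ for every $u$. The expander hypothesis says that $\|Q\|\leq\lambda$, and hence $\|R\|\leq\lambda/\gamma$.

The covariance of $f(X_0)$ and $f(X_j)$ is $\av{fP^jf}=\av{fQ^jf}$, which has modulus at most $v\lambda^j$. Therefore
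\begin{equation}\label{eq:sigma}
\sigma^2=\lim_{t\to\infty}\Big(v+2\sum_{j=1}^{t-1}\Big(1-\frac jt\Big)\av{fQ^jf}\Big)=v+2\av{fRf}=\av{f\,(I+2R)f}.
\end{equation}
The eigenvalues of the symmetric matrix $I+2R$ have the form $(1+\mu)/(1-\mu)$ with $|\mu|\leq\lambda$, so
\begin{equation}\label{eq:sigma bounds}
\frac{\gamma v}{2}\leq\sigma^2\leq\frac{2v}{\gamma}.
\end{equation}

\section{A bound for the characteristic function}\label{sec:chf}

Here we compare $\varphi_t(\theta)=\mathbb E(e^{i\theta(Z_t-\alpha t)})$ with the characteristic function of a centered normal variable of variance $t\sigma^2$.

\begin{proposition}\label{prop:chf}
Let $c=\gamma^2v/10$. Then
\begin{equation}\label{eq:chf}
\left|\varphi_t(\theta)-e^{-t\sigma^2\theta^2/2}\right|\leq\left(\frac{|\theta|}{\gamma}+\frac{4vt|\theta|^3}{\gamma^2}\right)e^{-ct\theta^2}
\quad\forall\,\theta\in[-\pi,\pi]\quad\forall\,t\in\mathbb N.
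\end{equation}
\end{proposition}

Fix $\theta\in[-\pi,\pi]$ for the rest of the section, and write $q=e^{-c\theta^2}$ and $s=\sigma^2\theta^2/2$. Let $D$ be the unitary matrix that multiplies a function by $e^{i\theta f}$, and let $L=PD$. By the Markov property, $(L^t1)(x)$ is the expectation of $e^{i\theta(f(X_1)+\dots+f(X_t))}$ given $X_0=x$. Since the walk is stationary,
\begin{equation}\label{eq:transfer}
\varphi_t(\theta)=\av{L^t1}.
\end{equation}
We begin by bounding the powers of $L$.

\begin{lemma}\label{lem:decay}
For every integer $j\geq0$ we have $\|L^j\|\leq q^{j-1}$.
\end{lemma}

\begin{proof}
Write $P=\gamma J+K$. The symmetric matrix $K$ multiplies constants by $\lambda$ and agrees with $P$ on their orthogonal complement, so $\|K\|\leq\lambda$. Expand $(\gamma J+K)D(\gamma J+K)$ into four terms. Since $JDJ=\av{e^{i\theta f}}J$ and $\gamma+\lambda=1$, we get
\[
\|L^2\|=\|PDP\|\leq\gamma^2|\av{e^{i\theta f}}|+2\gamma\lambda+\lambda^2=1-\gamma^2\big(1-|\av{e^{i\theta f}}|\big).
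\]
As $\sin^2(\theta/2)\geq\theta^2/\pi^2\geq\theta^2/10$, we also have
\[
|\av{e^{i\theta f}}|=|1-\alpha+\alpha e^{i\theta}|=\sqrt{1-4v\sin^2(\theta/2)}\leq1-\frac{v\theta^2}{5}.
\]
Thus $\|L^2\|\leq1-2c\theta^2\leq q^2$. Together with $\|L\|\leq1$, this gives $\|L^j\|\leq q^{2\lfloor j/2\rfloor}\leq q^{j-1}$.
\end{proof}

Next we look for an approximate eigenvector. An exact eigenvector $w$ of $L$ with mean $1$ and eigenvalue $\rho$ would satisfy $\rho(w-1)=QDw$. We solve this equation with $1$ in place of $\rho$.

\begin{lemma}\label{lem:eigenvector}
There is a function $w=1+h$ on $V$ such that
\[
\av{h}=0,\qquad\|h\|\leq\frac{|\theta|}{2\gamma},\qquad\|Lw-e^{-s}w\|\leq\frac{2v|\theta|^3}{\gamma^2}.
\]
\end{lemma}

\begin{proof}
Put $r=\lambda/\gamma$ and $g=e^{i\theta f}-1$. Taylor's formula, together with $\av{f}=0$ and $|f|\leq1$, gives
\begin{equation}\label{eq:taylor}
|g|\leq|\theta|,\qquad\|g\|\leq\sqrt v\,|\theta|,\qquad\|g-i\theta f\|\leq\frac{\sqrt v\,\theta^2}{2},\qquad\Big|\av{g}+\frac{v\theta^2}{2}\Big|\leq\frac{v|\theta|^3}{6}.
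\end{equation}
Since $\|QD\|\leq\lambda<1$, we may define $w=\sum_{j\geq0}(QD)^j1$. Then $h=w-1$ satisfies $h=QDw$, and in particular $\av{h}=0$. From $Dw=1+g+Dh$ and $Q1=0$ we get $\|h\|\leq\lambda\|g\|+\lambda\|h\|$. Hence
\[
\|h\|\leq r\|g\|\leq\frac{|\theta|}{2\gamma}.
\]
Writing instead $Dw=1+h+gw$, we get $h=Qh+Q(gw)$, that is, $h=R(gw)$. The same expression for $Dw$ gives
\begin{equation}\label{eq:Lw}
Lw=JDw+QDw=1+\av{gw}+h=w+\av{gw}.
\end{equation}

We now show that the number $\av{gw}$ is close to $-s$. Since $w=1+R(gw)=1+Rg+R(gh)$, and since $s=v\theta^2/2+\theta^2\av{fRf}$ by (\ref{eq:sigma}),
\[
\av{gw}+s=\Big(\av{g}+\frac{v\theta^2}{2}\Big)+\Big(\av{gRg}+\theta^2\av{fRf}\Big)+\av{gR(gh)}.
\]
The second term equals $\av{(g-i\theta f)Rg}+\av{i\theta f\,R(g-i\theta f)}$. By (\ref{eq:taylor}) and $\|R\|\leq r$, its modulus is at most $rv|\theta|^3$. The third term has modulus at most $r|\theta|\,\|g\|\,\|h\|\leq r^2v|\theta|^3$. As $1+r=1/\gamma$, it follows that
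\begin{equation}\label{eq:eigenvalue}
|\av{gw}+s|\leq\Big(\frac16+r+r^2\Big)v|\theta|^3\leq\frac{v|\theta|^3}{\gamma^2}.
\end{equation}

Finally, (\ref{eq:Lw}) gives
\[
Lw-e^{-s}w=(1-e^{-s})h+(1-s-e^{-s})+(\av{gw}+s).
\]
We have $0\leq1-e^{-s}\leq s$ and $|1-s-e^{-s}|\leq\min\{s,s^2\}\leq s^{3/2}$. Moreover, $s\leq v\theta^2/\gamma$ by (\ref{eq:sigma bounds}), and so $\sqrt s\leq|\theta|/(2\gamma)$. The first two terms therefore have total norm at most $s(\|h\|+\sqrt s)\leq v|\theta|^3/\gamma^2$. The last term is bounded in (\ref{eq:eigenvalue}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chf}]
Take $w=1+h$ from Lemma \ref{lem:eigenvector}. By telescoping,
\[
L^t1-e^{-ts}w=-L^th+\sum_{j=0}^{t-1}e^{-(t-1-j)s}L^j(Lw-e^{-s}w).
\]
By (\ref{eq:transfer}) and $\av{w}=1$, the left hand side has mean $\varphi_t(\theta)-e^{-ts}$. The lower bound in (\ref{eq:sigma bounds}) gives $\sigma^2/2\geq c$, so $e^{-s}\leq q$. The two lemmas now yield
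\[
|\varphi_t(\theta)-e^{-ts}|\leq q^{t-1}\frac{|\theta|}{2\gamma}+t\,q^{t-2}\,\frac{2v|\theta|^3}{\gamma^2}.
\]
Since $c\leq1/40$, we have $q^{-1}\leq q^{-2}\leq e^{\pi^2/20}<2$, and (\ref{eq:chf}) follows.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{sec:main}

It remains to integrate the bound of Proposition \ref{prop:chf}.

\begin{proof}[Proof of Theorem \ref{theo:main}]
The limit $\sigma^2$ exists and is positive by (\ref{eq:sigma}) and (\ref{eq:sigma bounds}). Let $k\in\mathbb Z$ and $y=k-\alpha t$. Fourier inversion, for the integer-valued variable $Z_t$ and for the normal density, gives
\[
\prob{Z_t=k}=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-i\theta y}\varphi_t(\theta)\,d\theta,\qquad
\frac{1}{\sigma\sqrt t}\,\phi\Big(\frac{y}{\sigma\sqrt t}\Big)=\frac1{2\pi}\int_{\mathbb R}e^{-i\theta y}e^{-t\sigma^2\theta^2/2}\,d\theta .
\]
On $[-\pi,\pi]$ the two integrands differ by at most the right hand side of (\ref{eq:chf}). For $|\theta|>\pi$ the same expression bounds $e^{-t\sigma^2\theta^2/2}$, because $|\theta|/\gamma\geq1$ and $\sigma^2/2\geq c$. For $a>0$ we have $\int_{\mathbb R}|\theta|e^{-a\theta^2}d\theta=a^{-1}$ and $\int_{\mathbb R}|\theta|^3e^{-a\theta^2}d\theta=a^{-2}$. Consequently,
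\begin{align*}
\left|\prob{Z_t=k}-\frac{1}{\sigma\sqrt t}\,\phi\Big(\frac{y}{\sigma\sqrt t}\Big)\right|
&\leq\frac1{2\pi}\int_{\mathbb R}\left(\frac{|\theta|}{\gamma}+\frac{4vt|\theta|^3}{\gamma^2}\right)e^{-ct\theta^2}\,d\theta\\
&=\frac{1}{2\pi vt}\left(\frac{10}{\gamma^3}+\frac{400}{\gamma^6}\right)\leq\frac{66}{v\gamma^6\,t}.\qedhere
\end{align*}
\end{proof}

\end{document}
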